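\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\FA}{\mathrm{A}}
\newcommand{\FB}{\mathrm{B}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc A short proof that Fourier algebras of non-abelian connected nilpotent Lie groups are not weakly amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Ghandehari (JFA, 2015) showed that the Fourier algebra of the Heisenberg group is not weakly amenable, and deduced the same for every $1$-connected, non-abelian nilpotent Lie group. Their argument, like the later ones of Lee--Ludwig--Samei--Spronk and Losert, goes through the non-commutative Plancherel theorem.

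We give a short proof in which no irreducible representations appear. The derivation sends a function to its normal derivative along the horizontal plane. Reflection in that plane reduces its continuity to that of a single linear functional, which is estimated using the Euclidean Plancherel theorem. The argument covers all non-abelian connected nilpotent Lie groups, simply connected or not.
\end{abstract}

\section{Introduction}

The Fourier algebra $\FA(G)$ of a locally compact abelian group admits no non-zero continuous derivation into a symmetric Banach bimodule: it is \emph{weakly amenable}. Johnson \cite{Joh} discovered that this fails for $G=\mathrm{SO}(3)$. Forrest and Runde \cite{FR} proved that $\FA(G)$ is weakly amenable whenever $G$ has abelian identity component, and conjectured the converse. Choi and Ghandehari confirmed the conjecture for the $ax+b$ group and the reduced Heisenberg group in \cite{CG1}. The full Heisenberg group $\bbH$ required different methods, and is the subject of the main theorem of their paper \cite{CG2}.

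Our purpose is to give a simple proof of that theorem, in the following explicit form. The coordinates on $\bbH$ are those of Definition~\ref{d:H}, with $z$ the central variable.

\begin{thm}\label{t:main}
Let $\sW$ be the symmetric Banach bimodule $\FA(\bbH)^*$. The formula
\[
D(f)(g)=\int_{\R^2}\frac{\partial f}{\partial z}(x,y,0)\,g(x,y,0)\,dx\,dy
\qquad(f,g\in C_c^\infty(\bbH))
\]
determines a non-zero derivation $D:\FA(\bbH)\to\sW$ of norm at most $4\pi$. In particular, $\FA(\bbH)$ is not weakly amenable.
\end{thm}

The same construction gives the second theorem of \cite{CG2}, without the hypothesis of simple connectedness imposed there.

\begin{thm}\label{t:nilpotent}
If $G$ is a non-abelian connected nilpotent Lie group, then $\FA(G)$ is not weakly amenable.
\end{thm}

The failure of weak amenability in this generality is known. Lee, Ludwig, Samei and Spronk \cite{LLSS} proved the Forrest--Runde conjecture for all Lie groups, and Losert \cite{Los} proved it for all locally compact groups. What we offer is a new proof for the nilpotent case.

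\subsection*{Outline of the argument}

In \cite{CG2} one keeps track of $\partial_zf$ on the whole of $\bbH$, and a module is built to receive it. Showing that multiplication is continuous on this module takes operator-valued Fourier inversion, the fusion rules for Schr\"odinger representations, and an explicit formula for the dual convolution. Losert's treatment of $\bbH$ in \cite[\S5]{Los} follows the same route. The proof in \cite{LLSS} first shows that weak amenability forces local synthesis for the anti-diagonal of $G\times G$, and then disproves local synthesis by means of Plancherel decompositions.

Here we retain only the values of $\partial_zf$ on the plane $z=0$. Put
\begin{equation}\label{eq:L}
L(u)=\int_{\R^2}\partial_zu(x,y,0)\,dx\,dy\quad(u\in C_c^\infty(\bbH)),
\qquad \theta(x,y,z)=(x,y,-z).
\end{equation}
The product rule gives
\[
D(f)(g)=\tfrac12\,L\bigl((f-f\circ\theta)\,g\bigr).
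\]
Since $\theta$ is an anti-automorphism of $\bbH$, composition with it preserves the Fourier algebra norm. So it is enough to bound the \emph{linear} functional $L$. The convolution operator attached to $L$ is a differentiated Radon transform on $\R^3$, and is $4\pi$ times an isometry of $L^2(\R^3)$.

Both steps have antecedents. The idea of applying the group inverse in one variable, so as to turn a question about derivations into one about linear functionals, underlies the anti-diagonal method of Forrest, Samei and Spronk \cite{FSS}. The closest earlier argument is \cite[\S2.1]{LLSS}, where the functional is a derivative transverse to the anti-diagonal of $G\times G$. The Radon transform in question was introduced by Strichartz \cite{Str}, following Geller and Stein \cite{GS}, and the Fourier transform calculation in Lemma~\ref{l:radon} is a known part of its theory; see also \cite{Rub}. We have not seen the restriction to the plane, or the reflection identity above, used elsewhere to construct a derivation.

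\section{Definitions and standard facts}\label{s:prelim}

A Banach bimodule $M$ over a commutative Banach algebra $A$ is \emph{symmetric} if its left and right actions coincide. A \emph{derivation} into such a module is a linear map $D$ with $D(ab)=a\cdot D(b)+b\cdot D(a)$. Following \cite{BCD}, we call $A$ \emph{weakly amenable} if all continuous derivations from $A$ into symmetric Banach bimodules vanish.

Let $G$ be a locally compact group. The \emph{Fourier--Stieltjes algebra} $\FB(G)$ consists of the functions $f(p)=\ip{\pi(p)\xi}{\eta}$, where $\pi$ is a continuous unitary representation of $G$. The norm $\norm{f}$ is the infimum of $\norm{\xi}\norm{\eta}$ over all such expressions for $f$. The \emph{Fourier algebra} $\FA(G)$, which carries the same norm, consists of the coefficients of the left regular representation $\lambda$:
\[
(\xi*_\lambda\eta)(p)=\int_G\xi(p^{-1}h)\,\overline{\eta(h)}\,dh\qquad(\xi,\eta\in L^2(G)).
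\]
We write $\norm{\cdot}_2$ for the $L^2$-norm, and $\check f(p)=f(p^{-1})$. We need four general facts about these algebras, for which the reference is Eymard's paper \cite{Eym}.

\begin{itemize}
\item[(F1)] $\FB(G)$ is a Banach algebra under pointwise product, and $\FA(G)$ is a closed ideal in it.
\item[(F2)] The map $f\mapsto\check f$ is an isometry of $\FB(G)$. If $\varphi:K\to G$ is a continuous homomorphism of locally compact groups, then $f\mapsto f\circ\varphi$ is a contraction $\FB(G)\to\FB(K)$. (Replace $\pi$ by its conjugate, respectively by $\pi\circ\varphi$.)
\item[(F3)] If a bounded operator $T$ on $L^2(G)$ commutes with right translations, then
\[
|\ip{T\xi}{\eta}|\le\norm{T}\,\norm{\xi*_\lambda\eta}\qquad(\xi,\eta\in L^2(G)).
\]
This is the duality $\FA(G)^*=\VN(G)$ of \cite[(3.10)]{Eym}, since the group von Neumann algebra $\VN(G)$ is the commutant of the right translations \cite[\S VII.3]{Tak}.
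\item[(F4)] If $G$ is a Lie group, then $C_c^\infty(G)$ is a dense subalgebra of $\FA(G)$; see \cite[(3.26)]{Eym}.
\end{itemize}

\begin{dfn}[Heisenberg group]\label{d:H}
$\bbH$ is $\R^3$ with the product
\[
(x,y,z)(a,b,c)=\bigl(x+a,\;y+b,\;z+c+\tfrac12(bx-ay)\bigr).
\]
Its identity is $e=(0,0,0)$, the inverse of $p$ is $-p$, and Lebesgue measure is invariant under both left and right translations.
\end{dfn}

By (F1), the space $\sW=\FA(\bbH)^*$ is a symmetric Banach bimodule over $\FB(\bbH)$, and hence over $\FA(\bbH)$, for the action $(f\cdot\psi)(g)=\psi(fg)$.

\section{Constructing the derivation}\label{s:derivation}

Let $L$ and $\theta$ be as in \eqref{eq:L}. Everything rests on the following estimate.

\begin{prop}[The linear estimate]\label{p:linear}
$|L(u)|\le4\pi\norm{u}$ for all $u\in C_c^\infty(\bbH)$.
\end{prop}

We prove this in Section~\ref{s:radon}. First we deduce Theorem~\ref{t:main} from it. With a view to Theorem~\ref{t:nilpotent}, we let $f$ range over the algebra $\mathcal C=\FB(\bbH)\cap C^\infty(\bbH)$.

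\begin{lem}[The bilinear estimate]\label{l:bilinear}
If $f\in\mathcal C$ and $g\in C_c^\infty(\bbH)$, then
\begin{equation}\label{eq:bilinear}
\left|\int_{\R^2}\partial_zf(x,y,0)\,g(x,y,0)\,dx\,dy\right|\le4\pi\norm{f}\norm{g}.
\end{equation}
\end{lem}

\begin{proof}
The map $\alpha(x,y,z)=(-x,-y,z)$ is an automorphism of $\bbH$, and $f\circ\theta=\check f\circ\alpha$. So $\norm{f\circ\theta}\le\norm{f}$ by (F2). By (F1), the function $u=(f-f\circ\theta)g\in C_c^\infty(\bbH)$ therefore satisfies $\norm{u}\le2\norm{f}\norm{g}$.

On the plane $z=0$, the function $f-f\circ\theta$ vanishes and its $z$-derivative is $2\partial_zf$, so that $\partial_zu=2(\partial_zf)g$ there. Thus the integral in \eqref{eq:bilinear} equals $\frac12L(u)$, and Proposition~\ref{p:linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f\in\mathcal C$. By Lemma~\ref{l:bilinear} and (F4), the integral in \eqref{eq:bilinear}, regarded as a function of $g$, extends uniquely to a functional $D_0(f)\in\sW$. This defines a linear map $D_0:\mathcal C\to\sW$ with $\norm{D_0(f)}\le4\pi\norm{f}$. For $f_1,f_2\in\mathcal C$ the product rule gives
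\[
D_0(f_1f_2)(g)=D_0(f_2)(f_1g)+D_0(f_1)(f_2g)
\]
for all $g\in C_c^\infty(\bbH)$, and hence for all $g\in\FA(\bbH)$. So $D_0$ is a derivation. Moreover,
\begin{equation}\label{eq:nonzero}
\partial_zf(e)\ne0\quad\Longrightarrow\quad D_0(f)\ne0 .
\end{equation}
Indeed, if $\chi\in C_c^\infty(\bbH)$ is non-negative and $\chi(e)>0$, then $D_0(f)(\chi\,\overline{\partial_zf})>0$.

By (F4), the restriction of $D_0$ to $C_c^\infty(\bbH)$ extends to a linear map $D:\FA(\bbH)\to\sW$ of norm at most $4\pi$. It is a derivation by continuity, and it is non-zero by \eqref{eq:nonzero}.
\end{proof}

\section{A Radon transform on $L^2(\bbH)$}\label{s:radon}

For $\xi\in C_c^\infty(\bbH)$ and $h\in\bbH$, let $T\xi(h)$ be the value of $L$ on the function $p\mapsto\xi(ph)$. By construction, $T$ commutes with right translations and $T\xi(e)=L(\xi)$. Writing out the group law, and then translating the variables of integration, we get
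\begin{equation}\label{eq:T}
\begin{aligned}
T\xi(a,b,c)
&=\int_{\R^2}(\partial_z\xi)\bigl(x+a,\,y+b,\,c+\tfrac12(bx-ay)\bigr)\,dx\,dy\\
&=\int_{\R^2}(\partial_z\xi)\bigl(x,\,y,\,c+\tfrac12(bx-ay)\bigr)\,dx\,dy .
\end{aligned}
\end{equation}
In particular $T\xi$ is continuous, and for fixed $(a,b)$ it has compact support in $c$.

\begin{lem}[Plancherel identity]\label{l:radon}
$\norm{T\xi}_2=4\pi\norm{\xi}_2$ for all $\xi\in C_c^\infty(\bbH)$.
\end{lem}

\begin{proof}
Let $\widehat\xi(r,s,t)=\int_{\R^3}\xi(x,y,z)e^{-2\pi i(rx+sy+tz)}\,dx\,dy\,dz$ be the Euclidean Fourier transform. Using \eqref{eq:T}, Fubini's theorem and the substitution $z=c+\frac12(bx-ay)$, we obtain
\[
\int_\R T\xi(a,b,c)\,e^{-2\pi itc}\,dc
=\widehat{\partial_z\xi}\bigl(-\tfrac{tb}2,\tfrac{ta}2,t\bigr)
=2\pi it\;\widehat\xi\bigl(-\tfrac{tb}2,\tfrac{ta}2,t\bigr).
\]
Apply Plancherel's theorem in the variable $c$. Then, for each $t\neq0$, substitute $r=-tb/2$ and $s=ta/2$, so that $t^2\,da\,db=4\,dr\,ds$. This gives
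\[
\norm{T\xi}_2^2
=4\pi^2\int_{\R^3}\bigl|\widehat\xi\bigl(-\tfrac{tb}2,\tfrac{ta}2,t\bigr)\bigr|^2\,t^2\,da\,db\,dt
=16\pi^2\norm{\widehat\xi}_2^2=16\pi^2\norm{\xi}_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linear}]
By Lemma~\ref{l:radon}, $T$ extends to an operator of norm $4\pi$ on $L^2(\bbH)$, which still commutes with right translations. Let $u\in C_c^\infty(\bbH)$, and let $\eta\in C_c(\bbH)$ be non-negative with integral $1$. Whenever $\check u=\ip{\pi(\cdot)v}{w}$ for a continuous unitary representation $\pi$, we have
\[
(u*_\lambda\eta)(p)=\int_\bbH\eta(h)\,\check u(h^{-1}p)\,dh=\ip{\pi(p)v}{w'},
\qquad\text{where } w'=\int_\bbH\eta(h)\pi(h)w\,dh .
\]
Since $\norm{w'}\le\norm{w}$, it follows that $\norm{u*_\lambda\eta}\le\norm{\check u}=\norm{u}$. Hence, by (F3),
\[
\left|\int_\bbH Tu(h)\,\eta(h)\,dh\right|=|\ip{Tu}{\eta}|\le4\pi\norm{u}.
\]
Now shrink the support of $\eta$ to $\{e\}$. As $Tu$ is continuous, the integral tends to $Tu(e)=L(u)$.
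\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rem}[Where non-commutativity enters]
The reflection $\theta$ also acts isometrically on $\FA(\R^3)$, but $L$ is unbounded on that algebra. In the abelian group $\R^3$, all translates of the plane $z=0$ are parallel. In $\bbH$ its translates are the planes $z=c+\frac12(bx-ay)$, that is, all the non-vertical planes. This is what makes Lemma~\ref{l:radon} possible.
\end{rem}

\section{Passing to other nilpotent groups}\label{s:nilpotent}

Because $D_0$ is defined on smooth functions in $\FB(\bbH)$, it can be pulled back along any smooth homomorphism out of $\bbH$. We therefore need neither a closed copy of $\bbH$ in $G$ nor Herz's restriction theorem. The choice of $X$ and $Y$ below is the standard one, also made in \cite[\S6]{CG2}.

\begin{proof}[Proof of Theorem~\ref{t:nilpotent}]
The Lie algebra $\mathfrak g$ of $G$ is nilpotent and non-abelian. The last non-zero term of its lower central series is thus central and spanned by brackets, so there are $X,Y\in\mathfrak g$ such that $Z=[X,Y]$ is central and non-zero. By the Baker--Campbell--Hausdorff formula,
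\[
\varphi(x,y,z)=\exp(xX+yY+zZ)
\]
defines a smooth homomorphism $\varphi:\bbH\to G$. By (F2), the action $f\cdot\psi=(f\circ\varphi)\cdot\psi$ makes $\sW$ a symmetric Banach $\FA(G)$-bimodule.

If $f\in C_c^\infty(G)$, then $f\circ\varphi\in\mathcal C$ and $\norm{D_0(f\circ\varphi)}\le4\pi\norm{f}$. By (F4), the derivation $f\mapsto D_0(f\circ\varphi)$ extends to a continuous derivation $\FA(G)\to\sW$. Since $Z\ne0$, some $f\in C_c^\infty(G)$ satisfies
\[
\partial_z(f\circ\varphi)(e)=\frac{d}{dz}\Big|_{z=0}f(\exp zZ)\ne0 ,
\]
and so this derivation is non-zero by \eqref{eq:nonzero}.
\end{proof}

Finally, note that $D(f)(g)+D(g)(f)=L(fg)$ for $f,g\in C_c^\infty(\bbH)$. Hence $D$ is not a cyclic derivation, and our construction does not decide the question, raised at the end of \cite{CG2}, of whether $\FA(\bbH)$ is cyclically amenable.

\end{document}
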